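\documentclass[oneside]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3.25cm]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ed}{\mathcal{E}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\Q}{\mathbf{Q}_L}
\newcommand{\EFP}{\mathtt{EFP}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\dist}{dist}

\title{Emptiness Formation Probability without Reflection Positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Crawford, Ng and Starr that, in the
$d$-dimensional spin-$1/2$ XXZ model at inverse temperature $\beta$, a box of side $L$ is
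fully polarized with probability of order $\exp(-cL^d\min(L,\beta))$. The proof compares
matrices entry by entry and uses the inequalities of Jensen and H\"older. It needs no
reflection positivity, loop representation or six-vertex model. It also applies more widely:
the lower bound holds for every anisotropy $\Delta$, and the upper bound for every
$\Delta<1$, which is the largest possible range.
\end{abstract}

\section{Introduction and Main Results.}

The emptiness formation probability of a quantum spin system is the chance that all the
spins in a given box are found pointing up. For the XXZ model, Crawford, Ng and Starr
\cite{CNS} showed that at low temperature its logarithm has the order $-L^{d+1}$, one power
of $L$ more than the volume of the box. The purpose of this paper is to prove their theorem
by an elementary argument.

The extra power comes from a conservation law. The Hamiltonian moves down spins between
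neighboring sites but never destroys them, so an imaginary time of order $L$ is needed to
clear them from the box. For the lower bound we clear the box in that time by an explicit
sorting procedure. For the upper bound we show that, for such a time, the constraint can be
traded for a magnetic field which varies slowly in space. This field raises every energy
level by an amount of order $L^d$.

\subsection{Set-up}

Fix $d\geq1$ and let $\B_N=\{\bi\in\Z^d: -N/2<i_1,\dots,i_d\leq N/2\}$. For $N\geq2$, the
discrete torus $\T_N$ is the box $\B_N$ with periodic boundary conditions, and $\Ed$ is its
set of nearest-neighbor edges. Each site $\bi$ carries a copy of $\C^2$ with spin operators
$S^x_\bi,S^y_\bi,S^z_\bi$, equal to one half of the Pauli matrices. For $\Delta\in\R$ and
$\beta\geq0$, the Hamiltonian and its equilibrium state are
\[
H=-\sum_{\{\bi,\bj\}\in\Ed}\big(S^x_\bi S^x_\bj+S^y_\bi S^y_\bj+\Delta S^z_\bi S^z_\bj\big),
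\qquad
\langle X\rangle_{N,\Delta,\beta}=\frac{\tr(Xe^{-\beta H})}{\tr e^{-\beta H}} .
\]
All constants below depend only on $d$ and $\Delta$.

\subsection{Emptiness Formation Probability}

For $1\leq L\leq N$, let $\Q=\prod_{\bi\in\B_L}(\frac12+S^z_\bi)$ be the projection onto
the states in which every spin of $\B_L$ is up.

\begin{theorem}\label{thm:main}
For every $d\geq1$ and $\Delta\in\R$ there is $c_1\in(0,\infty)$ such that, for all
$\beta\geq0$ and $L^d\leq N^d/2$,
\begin{equation}\label{eq:LB}
\langle\Q\rangle_{N,\Delta,\beta}\ \geq\ 2^{-L^d}\exp\big(-c_1L^d\min(L,\beta)\big).
\end{equation}
If $\Delta<1$, there are also $c_2,C_2\in(0,\infty)$ such that, for the same $\beta$, $L$
and $N$,
\begin{equation}\label{eq:UB}
\langle\Q\rangle_{N,\Delta,\beta}\ \leq\ C_2\exp\big(-c_2L^d\min(L,\beta)\big).
\end{equation}
\end{theorem}

We prove \eqref{eq:LB} in Section~\ref{sec:LB} and \eqref{eq:UB} in Section~\ref{sec:UB}.
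Theorem 1.1 of \cite{CNS} gives the lower bound for $-1\leq\Delta<1$ and the upper bound
for $\Delta\leq0$, with $N$ even. The lower bound for $\Delta<-1$ is left there as a
conjecture. The upper bound cannot be extended to $\Delta\geq1$: the all-up vector is then
one of at most $N^d+1$ ground states, so \eqref{eq:UB} fails for $N=2L$ and
$\beta\to\infty$.

\begin{remark}
In \cite{CNS} the lower bound is printed with a constant in place of $2^{-L^d}$. That form
cannot hold uniformly as $\beta\to0$, since $\langle\Q\rangle_{N,\Delta,0}=2^{-L^d}$. On any
range $\beta\geq\beta_0>0$ it follows from \eqref{eq:LB}, on adding
$(\ln2)/\min(1,\beta_0)$ to $c_1$.
\end{remark}

The one-dimensional result of \cite{CNS} comes out of the same argument. Let
$\mathbf M_M$ be the projection onto the subspace where $\sum_\bi S^z_\bi=M$, and put
\[
\EFP_L(N,M)=\lim_{\beta\to\infty}
\frac{\langle\mathbf M_M\Q\rangle_{N,\Delta,\beta}}{\langle\mathbf M_M\rangle_{N,\Delta,\beta}} .
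\]

\begin{theorem}\label{thm:1d}
Let $d=1$ and $\Delta<1$. There is $c_3\in(0,\infty)$ such that, for $N$ even and
$L\leq N/2$,
\[
e^{-c_3L^2}\leq\min_{M\in\{0,\dots,N/2\}}\EFP_L(N,M)
\qquad\text{and}\qquad
\EFP_L(N,0)\leq C_2e^{-c_2L^2}.
\]
\end{theorem}

This is proved in Section~\ref{sec:1d}. Theorem 1.2 of \cite{CNS} is printed with a minimum
over all $M$, while its proof treats $M=0$. A restriction on $M$ is necessary, because
$\EFP_L(N,-N/2)=0$.

\subsection{Background and Motivation}

For the critical chain, the exact rate of Gaussian decay has been studied with the methods
of integrable systems \cite{KMST,KLNS}. Abanov and Korepin \cite{AK} explained the exponent
$L^2$ as the area of a frozen region in space and imaginary time. Like \cite{CNS}, we
address only the order of the exponent.

The proof in \cite{CNS} is the closest earlier work, and the only proof for general $d$
that we know. Its lower bound is a construction in a random loop model. Its upper bound
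uses chessboard estimates to spread the event over the whole torus, and then counts Poisson
arrivals near the interfaces of the resulting pattern. The chessboard estimates are the
source of the condition $\Delta\leq0$. The results for $d=1$ require a separate analysis of
the six-vertex model. Starr and Williams \cite{SW} later adapted this approach to dimers.

We retain three ideas from \cite{CNS}: prescribing the moves in a space-time box for the
lower bound, using H\"older's inequality in imaginary time, and comparing with spins
polarized along the $x$ axis. Writing the Hamiltonian in terms of transpositions is
standard; see T\'oth \cite{Toth}. Lemma~\ref{lem:sort} is a two-color case of the routing of
permutations by matchings, studied by Alon, Chung and Graham \cite{ACG}, and we include a
direct proof. Conjugation by a slowly varying exponential weight goes back to Combes and
Thomas \cite{CT} and Agmon \cite{Agmon}. Faupin, Lemm, Sigal and Zhang \cite{FLSZ} used
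weights of the same form as ours to bound the transport of many particles in real time.
Here the weight grows linearly in imaginary time, and its time derivative supplies the
magnetic field. This step, together with a rotation of the spins inside the box, takes the
place of reflection positivity.

\section{The Lower Bound \eqref{eq:LB} in Theorem \ref{thm:main}.}\label{sec:LB}

\subsection{A representation by nonnegative matrices}

All matrices are written in the basis of spin configurations $\sigma\in\{+,-\}^{\T_N}$. We
write $X\preceq Y$ if each entry of $X$ is at most the corresponding entry of $Y$, and
reserve $X\leq Y$ for the order of self-adjoint operators. Inequalities $\preceq$ are
preserved by taking traces and by multiplying by matrices $\succeq0$. Also,
$0\preceq X\preceq Y$ implies $0\preceq e^X\preceq e^Y$.

For an edge $e=\{\bi,\bj\}$, let $T_e$ be the permutation matrix that exchanges the spins at
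$\bi$ and $\bj$. Put $\delta=1-\Delta$ and
\begin{equation}\label{eq:A}
A_e=\tfrac12T_e+\big(\tfrac14|\delta|-\delta S^z_\bi S^z_\bj\big),\qquad
A=\sum_{e\in\Ed}A_e,\qquad Z=\tr e^{\beta A}.
\end{equation}
Since $S^x_\bi S^x_\bj+S^y_\bi S^y_\bj+S^z_\bi S^z_\bj=\frac12T_e-\frac14$, the matrices $A$
and $-H$ differ by a constant. Thus
\[
\langle\Q\rangle_{N,\Delta,\beta}=Z^{-1}\tr(\Q e^{\beta A}).
\]
The bracket in \eqref{eq:A} is diagonal, with entries $0$ and $|\delta|/2$. Hence
$A_e\succeq\frac12T_e\succeq0$ and $\|A_e\|\leq a:=(1+|\delta|)/2$.

\subsection{Sorting the spins in a cube}

A \emph{round} in a cube is a product $\prod_{e\in\mathcal M}T_e$, where $\mathcal M$ is a
set of pairwise disjoint edges of the cube, possibly empty. Each round is its own inverse.

\begin{lemma}\label{lem:sort}
If two configurations on $\{1,\dots,\ell\}^d$ have the same number of up spins, then one can
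be turned into the other in $4d\ell$ rounds.
\end{lemma}

\begin{proof}
First consider a line with up spins at $x_1<\dots<x_k$. Let the $j$th of them wait for $j-1$
rounds and then step left once per round until it reaches $j$. When it is about to step from
$y=x_j-(n-j)>j$ in round $n$, the previous up spin, if any, is at
$\max\{j-1,\,x_{j-1}-(n-j+1)\}\leq y-2$. So every step exchanges an up spin with a down spin
on its left, and simultaneous steps use disjoint edges. After $\ell$ rounds the up spins
occupy $1,\dots,k$. Running such a procedure backwards as well, we can rearrange a line at
will in $2\ell$ rounds.

It now suffices to show, by induction on $d$, that $2d\ell$ rounds take any configuration to
one that depends only on its number $k$ of up spins. The case $d=1$ is done. For $d>1$,
number the up spins $1,\dots,k$ so that those on any one line in the first coordinate
direction have consecutive numbers. In $2\ell$ rounds, rearrange all these lines at once so
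that the first coordinates of the up spins on each line are their numbers modulo $\ell$.
This is possible because a line holds at most $\ell$ of them. The number of up spins in a
slice $\{i_1=c\}$ now depends only on $k$ and $c$. Apply the induction hypothesis to all the
slices at once.
\end{proof}

\subsection{Derivation of the Lower Bound}

Set
\[
\ell=\min(4L,N),\qquad \Lambda=\B_\ell,\qquad m=4d\ell,\qquad b=2da|\Lambda|,\qquad
K=\sum_{e\cap\Lambda=\emptyset}A_e .
\]
Then $\B_L\subseteq\Lambda$ and $2L^d\leq|\Lambda|\leq(4L)^d$. The matrix $K$ acts only on
the spins outside $\Lambda$, and it satisfies $0\preceq K\preceq A$ and $\|A-K\|\leq b$. Let
$P$ be the projection onto the configurations with at least $L^d$ up spins in $\Lambda$.

\begin{lemma}\label{lem:clear}
We have $e^{mA}\,\Q\,e^{mA}\succeq2^{-m|\Lambda|}\,Pe^{2mK}$.
\end{lemma}

\begin{proof}
Let $R=\prod_{e\in\mathcal M}T_e$ be a round in $\Lambda$. Then
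$A\succeq K+\frac12\sum_{e\in\mathcal M}T_e$, and the terms on the right commute. Since
$e^{T_e/2}\succeq T_e/2$ and $|\mathcal M|\leq|\Lambda|/2$, we get
$e^A\succeq2^{-|\Lambda|/2}Re^K$. Therefore, for any product $\Pi$ of $m$ rounds,
\[
e^{mA}\succeq2^{-m|\Lambda|/2}\,\Pi e^{mK}
\qquad\text{and, by transposition,}\qquad
e^{mA}\succeq2^{-m|\Lambda|/2}\,e^{mK}\Pi^* .
\]
Let $\tau$ be a configuration on $\Lambda$ with at least $L^d$ up spins, and let $P_\tau$
project onto the configurations that agree with $\tau$ on $\Lambda$. By
Lemma~\ref{lem:sort}, some such $\Pi$ takes $\tau$ to a configuration that is up throughout
$\B_L$. Then $\Pi^*\Q\Pi\succeq P_\tau$, and so
\[
e^{mA}\Q e^{mA}\succeq2^{-m|\Lambda|}\,e^{mK}P_\tau e^{mK}=2^{-m|\Lambda|}\,P_\tau e^{2mK}.
\]
Each nonzero row of $Pe^{2mK}$ is the corresponding row of one of the matrices
$P_\tau e^{2mK}$, which proves the lemma.
\end{proof}

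We also use the following consequence of Jensen's inequality (Lemma~\ref{lem:trace}):
\begin{equation}\label{eq:Jensen}
\tr\big(e^{sK}e^{(\beta-s)A}\big)\geq e^{-sb}Z,\qquad0\leq s\leq\beta .
\end{equation}

\subsubsection{The Case $\beta\leq2m$.}

The spins of $\B_L$ are free under $K$. Hence \eqref{eq:Jensen} with $s=\beta$ gives
\[
\tr(\Q e^{\beta A})\geq\tr(\Q e^{\beta K})=2^{-L^d}\tr e^{\beta K}\geq2^{-L^d}e^{-\beta b}Z .
\]
This is \eqref{eq:LB}, because $b\leq2da(4L)^d$ and $\beta\leq32d\min(L,\beta)$. (The
displayed bound is valid for all $L\leq N$ and all $\beta$, so it also gives Theorem 1.3 of
\cite{CNS}, with the prefactor $2^{-L^d}$.)

\subsubsection{The Case $\beta>2m$.}

Let $G=e^{2mK}e^{(\beta-2m)A}\succeq0$. The global spin flip $F=\prod_\bi(2S^x_\bi)$ commutes
with every $A_e$, hence with $G$. Since $|\Lambda|\geq2L^d$, any configuration or its flip
has at least $L^d$ up spins in $\Lambda$. Thus $P+FPF\succeq I$, and
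$\tr(PG)\geq\frac12\tr G$. By Lemma~\ref{lem:clear} and \eqref{eq:Jensen},
\[
\tr(\Q e^{\beta A})=\tr\big(e^{mA}\Q e^{mA}\,e^{(\beta-2m)A}\big)
\geq2^{-m|\Lambda|}\tr(PG)\geq2^{-m|\Lambda|-1}e^{-2mb}Z .
\]
Both $m|\Lambda|$ and $mb$ are at most a constant times $L^{d+1}$, and here
$\min(L,\beta)=L$. This completes the proof of \eqref{eq:LB}.\qed

\section{The Upper Bound \eqref{eq:UB} in Theorem \ref{thm:main}.}\label{sec:UB}

In this section $\delta=1-\Delta>0$. The hypothesis on $L$ is used only through $L<N$. Let
$n_\bi=\frac12-S^z_\bi$ be the indicator of a down spin at $\bi$, and define the diagonal
matrix
\[
W=\frac{8d\delta}{L}\sum_{\bi}\dist(\bi,\T_N\setminus\B_L)\,n_\bi ,
\]
where $\dist$ is the graph distance on the torus. It describes a field which vanishes
outside $\B_L$, has slope of order $1/L$, and has strength of order one in the middle of the
box. The small slope lets us replace $\Q$ by this field for a time of order $L$. The
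strength in the middle makes the field expensive.

\subsection{Reduction to estimating the cost of a magnetic field}

Let $V=\frac12\sum_{e\cap\B_L\neq\emptyset}T_e$, so that $\|V\|\leq dL^d$.

\begin{lemma}\label{lem:tilt}
Given $\epsilon>0$, put $\eta=e^{8d\delta\epsilon}-1$ and $\widetilde A=A-W+\eta V$. Then
\[
\Q\,e^{tA}\preceq e^{t\widetilde A}\qquad\text{for }0\leq t\leq\epsilon L .
\]
\end{lemma}

\begin{proof}
Exchanging the spins across an edge $e$ changes the value of $W$ by at most $8d\delta/L$,
and does not change it if $e\cap\B_L=\emptyset$. So for $0\leq s\leq t$ we have
$e^{-sW}T_ee^{sW}\preceq(1+\eta)T_e$ for every edge, and $e^{-sW}T_ee^{sW}=T_e$ for edges
that miss $\B_L$. The diagonal terms in \eqref{eq:A} commute with $W$. Hence
\[
e^{-sW}Ae^{sW}\preceq A+\eta V .
\]
The matrix $Y(s)=e^{-sW}e^{sA}\succeq0$ therefore satisfies
\[
Y'(s)=\big(e^{-sW}Ae^{sW}-W\big)Y(s)\preceq\widetilde A\,Y(s),\qquad Y(0)=I .
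\]
Since $\widetilde A+\|W\|I\succeq0$, we have $e^{(t-s)\widetilde A}\succeq0$. So the entries
of $e^{(t-s)\widetilde A}Y(s)$ are nonincreasing in $s\in[0,t]$, and
$Y(t)\preceq e^{t\widetilde A}$. Finally, $W$ vanishes on the range of $\Q$. This gives
$\Q\preceq e^{-tW}$ and thus $\Q e^{tA}\preceq Y(t)$.
\end{proof}

\subsection{A variational bound on the cost of the field}

For $\Delta<1$, neighboring spins have lower energy when both point along the $x$ axis than
when both point up. The next lemma turns this into an operator inequality.

\begin{lemma}\label{lem:rotate}
Let $\gamma=2^{-d}\delta/16$ and $L_0=4+128a/\delta$. If $L\geq L_0$, there is a unitary $U$
such that
\[
A-W\leq UAU^*-\gamma L^d .
\]
\end{lemma}

\begin{proof}
The sites at distance at least $L/4$ from $\T_N\setminus\B_L$ form a cube $\Gamma$ of side
$r=L+2-2\lceil L/4\rceil\geq L/2$. Every site lies on at most $2d$ edges, so
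\begin{equation}\label{eq:W}
W\geq2d\delta\sum_{\bi\in\Gamma}n_\bi\geq\delta\sum_{\{\bi,\bj\}\in\Ed,\ \bi,\bj\in\Gamma}(n_\bi+n_\bj).
\end{equation}
Let $U=\prod_{\bi\in\Gamma}\sqrt2\,(S^x_\bi+S^z_\bi)$. This unitary conjugates $S^z_\bi$ to
$S^x_\bi$ for each $\bi\in\Gamma$. If $e=\{\bi,\bj\}$ is one of the $dr^{d-1}(r-1)$ edges
inside $\Gamma$, then $U$ commutes with $T_e$, and
\[
UA_eU^*-A_e+\delta(n_\bi+n_\bj)=\delta\big(S^z_\bi S^z_\bj-S^x_\bi S^x_\bj+n_\bi+n_\bj\big)
\geq\frac\delta8 .
\]
Indeed, the bracket is the direct sum of
\[
\frac14\begin{bmatrix}1&-1\\-1&9\end{bmatrix}\ \text{ on }\{++,--\}
\qquad\text{and}\qquad
\frac14\begin{bmatrix}3&-1\\-1&3\end{bmatrix}\ \text{ on }\{+-,-+\},
\]
whose least eigenvalues are $(5-\sqrt{17})/4>1/8$ and $1/2$. For the $2dr^{d-1}$ edges with
exactly one end in $\Gamma$ we use $UA_eU^*-A_e\geq-2a$. The remaining $A_e$ commute with
$U$. Summing over the edges and using \eqref{eq:W}, we find
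\[
UAU^*-A+W\geq dr^{d-1}\Big(\frac\delta8(r-1)-4a\Big)\geq\frac\delta{16}\,r^d\geq\gamma L^d ,
\]
where the middle inequality holds because $r\geq2+64a/\delta$.
\end{proof}

\subsection{Completion of the proof}

Choose $\epsilon>0$ so that $\eta=\gamma/(2d)$, and suppose that $L\geq L_0$ and $\beta>0$.
By Lemma~\ref{lem:rotate}, $\widetilde A\leq UAU^*-\frac12\gamma L^d$. Comparing eigenvalues
by the min-max principle,
\[
\tr e^{\beta\widetilde A}\leq e^{-\beta\gamma L^d/2}\,Z .
\]
Take $t=\min(\beta,\epsilon L)$. Lemma~\ref{lem:tilt} and H\"older's inequality
(Lemma~\ref{lem:trace}) give
\[
\tr(\Q e^{\beta A})\leq\tr\big(e^{t\widetilde A}e^{(\beta-t)A}\big)
\leq\big(\tr e^{\beta\widetilde A}\big)^{t/\beta}Z^{1-t/\beta}
\leq e^{-t\gamma L^d/2}\,Z .
\]
This is \eqref{eq:UB} with $c_2=\frac12\gamma\min(1,\epsilon)$. The cases $L<L_0$ and
$\beta=0$ are covered by taking $C_2=\exp(c_2L_0^{d+1})$, since
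$\langle\Q\rangle_{N,\Delta,\beta}\leq1$.\qed

\section{One Dimensional Results: Proof of Theorem \ref{thm:1d}.}\label{sec:1d}

On the range of $\mathbf M_M$ the matrix $A$ is nonnegative and irreducible. By the
Perron--Frobenius theorem, its largest eigenvalue $\lambda$ there is simple and has a unit
eigenvector $\psi=\psi_M$ with nonnegative entries. By uniqueness $\psi$ is translation
invariant, and $\EFP_L(N,M)=\langle\psi,\Q\psi\rangle$.

\subsection{The upper bound}

We quote one fact, which played no part in Theorem~\ref{thm:main}. Affleck and Lieb
\cite{AL} proved that on a ring of even length the Hamiltonian
$\sum(S^x_\bi S^x_\bj+S^y_\bi S^y_\bj+JS^z_\bi S^z_\bj)$ has, for $J>-1$, a unique ground
state, and that this state has magnetization zero; see also \cite[Theorem 2.4]{Tasaki}.
Rotating every second spin by $\pi$ about the $z$ axis turns $H$ into this Hamiltonian with
$J=-\Delta$. So for $\Delta<1$ we have
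$\EFP_L(N,0)=\lim_{\beta\to\infty}\langle\Q\rangle_{N,\Delta,\beta}$, and \eqref{eq:UB}
gives the upper bound.

\subsection{The lower bound}

Let $M\geq0$, use the notation of Section~\ref{sec:LB}, and put $p=\|P\psi\|^2$. If
$\ell=N$, then $p=1$. Otherwise $\ell=4L$. The mean number of up spins in $\Lambda$ is then
at least $2L$, by translation invariance, and at most $4Lp+L$. In both cases $p\geq1/4$.

Since $P$ commutes with $K$, the unit vector $v=P\psi/\sqrt p$ satisfies
\[
\langle v,Kv\rangle=p^{-1}\langle P\psi,K\psi\rangle
=\lambda-p^{-1}\langle P\psi,(A-K)\psi\rangle\geq\lambda-2b .
\]
Lemma~\ref{lem:clear} and Jensen's inequality now give
\[
e^{2m\lambda}\langle\psi,\Q\psi\rangle\geq2^{-m\ell}\,p\,\langle v,e^{2mK}v\rangle
\geq2^{-m\ell-2}\,e^{2m(\lambda-2b)} .
\]
Hence $\EFP_L(N,M)\geq2^{-m\ell-2}e^{-4mb}\geq e^{-c_3L^2}$.\qed

\appendix
\section{Appendix: Two Trace Inequalities}

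Both inequalities are classical, and each reduces to its scalar version.

\begin{lemma}\label{lem:trace}
If $X,Y$ are self-adjoint matrices, $\beta>0$ and $0\leq t\leq\beta$, then
\[
e^{-t\|X-Y\|}\tr e^{\beta Y}\leq\tr\big(e^{tX}e^{(\beta-t)Y}\big)
\leq\big(\tr e^{\beta X}\big)^{t/\beta}\big(\tr e^{\beta Y}\big)^{1-t/\beta}.
\]
The first inequality also holds for $\beta=0$.
\end{lemma}

\begin{proof}
Take orthonormal bases with $Xv_j=x_jv_j$ and $Yw_k=y_kw_k$. The numbers
$q_{jk}=|\langle v_j,w_k\rangle|^2$ have all row and column sums equal to $1$, and the
middle expression is $\sum_{j,k}q_{jk}e^{tx_j}e^{(\beta-t)y_k}$. H\"older's inequality with
the weights $q_{jk}$ gives the upper bound. For the lower bound, Jensen's inequality gives
$\sum_jq_{jk}e^{tx_j}\geq e^{t\langle w_k,Xw_k\rangle}\geq e^{t(y_k-\|X-Y\|)}$ for each $k$.
\end{proof}

\end{document}
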